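\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt}
\usepackage[hidelinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Lp}[1]{\mathrm{L}_{#1}}
\newcommand{\Lb}{\mathcal{L}_{\mathrm{b}}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}}
\newcommand{\tH}{\tau_{\mathrm{H}}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
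\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cran}{\overline{ran}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Price of the Free Lunch}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Exact Price of the Free Lunch in Homogenisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchinger, Porfido and Waurick proved that local and nonlocal H-convergence of multiplication operators are equivalent for non-degenerate first-order differential operators with a compact embedding property. We determine all closed subspaces of $\Lp{2}(\Omega)^k$ for which this Free Lunch Theorem is true. It holds if and only if H-limits exist along subsequences and are unique. The main step is a converse to the compactness theorem of Murat and Tartar: H-compactness forces the div-curl lemma for a weak-$*$ dense algebra of test functions. For constant coefficient systems of any order, homogeneous or not, we turn this into a necessary and sufficient condition of hypoellipticity type on the symbol. Under this condition and non-degeneracy, the Free Lunch Theorem holds on all open sets and for all boundary conditions.
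\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Anyone who is offered a free lunch does well to read the small print. The Free Lunch Theorem of Buchinger, Porfido and Waurick \cite{BPW26} deduces the homogenisation of a complementary problem from that of a given one. Its small print asks for a bounded domain, a first-order operator with constant coefficients, a compact embedding and a non-degeneracy condition. In this article we find out what really has to be paid.

\begin{mtheorem}
The Free Lunch Theorem holds precisely when H-limits exist along subsequences and are unique. They exist precisely when a div-curl lemma holds.
\end{mtheorem}

We first explain the terms. Inner products are linear in the second argument. Throughout, $\Omega\subseteq\R^d$ is open and non-empty, $0<\alpha<\beta$, and $\HH\coloneqq\Lp{2}(\Omega)^k$ is complex. We put
\begin{align*}
\mathcal{M}(\alpha,\beta)&\coloneqq\{a\in\Lb(\HH):\Re a\geq\alpha,\ \Re a^{-1}\geq1/\beta\},\\
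M(\alpha,\beta)&\coloneqq\mathcal{M}(\alpha,\beta)\cap\Lp{\infty}(\Omega)^{k\times k},
\end{align*}
where functions act by multiplication. Let $\HH_0\subseteq\HH$ be any closed subspace, $P$ the orthogonal projection onto it, $P^\perp\coloneqq1-P$ and $\HH_1\coloneqq\HH_0^\perp$. Write $a_{ij}$ for the blocks of $a\in\Lb(\HH)$ in the decomposition $\HH_0\oplus\HH_1$, and $\mathcal{M}(\HH_0,\HH_1)$ for the set of those $a$ for which $a$ and $a_{00}$ are boundedly invertible. On this set, the \textbf{Schur topology} $\tau(\HH_0,\HH_1)$ of \cite{Wa18,Wa25} is the coarsest topology making
\[
a\mapsto a_{00}^{-1},\quad a\mapsto a_{10}a_{00}^{-1},\quad a\mapsto a_{00}^{-1}a_{01},\quad a\mapsto a_{11}-a_{10}a_{00}^{-1}a_{01}
\]
continuous for the weak operator topologies. It describes nonlocal H-convergence. The first two maps alone define the \textbf{H-topology} $\tH$, which need not be Hausdorff. If $\HH_0=\ran(C)$ for a closed operator $C$ with closed range, then $\tH$ describes the weak convergence of the solutions $u_n$ and the fluxes $a_nCu_n$ of $C^*a_nCu_n=f$; see \cite[proof of Theorem~4.3]{BPW26}. For the Dirichlet gradient, this is the H-convergence of Murat and Tartar \cite{MT97,Ta09}.

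We say that $\HH_0$ has the \textbf{Free Lunch property} if, for all sequences $(a_n)_n$ in $M(\alpha,\beta)$ and all $a\in\Lb(\HH)$,
\begin{multline*}
a\in M(\alpha,\beta)\text{ and }a_n\to a\text{ in }\tH\\
\iff a\in\mathcal{M}(\HH_0,\HH_1)\text{ and }a_n\to a\text{ in }\tau(\HH_0,\HH_1).
\end{multline*}
In other words, the two topologies agree on $M(\alpha,\beta)$, and this set is closed in the Schur topology. The main result of \cite{BPW26}, Theorem~4.3 there, establishes this property for $\HH_0=\ran(C)$ under the following assumptions: $\Omega$ is bounded, $C$ is a closed realisation of $\sum_j\partial_jA_j$, the ranges of the constant matrices $A_j$ span $\C^k$, and $\dom(C)\cap\ker(C)^\perp$ embeds compactly into $\Lp{2}$.

Earlier results for the gradient are in \cite{ZKO94,Wa18,BW26,BBCEJW26}; their history is told in \cite{BPW26}. A parallel theory exists for homogeneous constant rank operators of any order. Grabovsky and Milton \cite[Theorems~2.7 and~2.8]{GM26} record H-compactness and the convergence of arbitrary solutions in that setting, which in substance is a Free Lunch Theorem for their spaces of fields. All these results give sufficient conditions. Some condition is needed, since homogenisation can create nonlocal terms \cite{Ta89}.

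To state the exact condition, we introduce the unital $C^*$-algebra
\[
\TT\coloneqq\{\phi\in\Lp{\infty}(\Omega):[P,\phi]=P\phi-\phi P\text{ is compact}\}.
\]
A real $\phi$ belongs to $\TT$ if and only if $P^\perp\phi P$ is compact, that is, if and only if
\[
\int_\Omega\langle r_n,q_n\rangle_{\C^k}\,\phi\to0\quad\text{whenever }\HH_0\ni q_n\rightharpoonup0\text{ and }\HH_1\ni r_n\rightharpoonup0.
\]
Thus $\TT$ is the algebra of test functions for which the div-curl lemma holds. We consider two conditions:
\begin{enumerate}
\item[\textbf{(dc)}] $\TT$ is weak-$*$ dense in $\Lp{\infty}(\Omega)$.
\item[\textbf{(nd)}] $\spn\{\phi q:\phi\in\Lp{\infty}(\Omega),\ q\in\HH_0\}$ is dense in $\HH$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every closed subspace $\HH_0\subseteq\Lp{2}(\Omega)^k$, the following are equivalent:
\begin{enumerate}
\item $\HH_0$ has the Free Lunch property;
\item $(M(\alpha,\beta),\tH)$ is a compact Hausdorff space;
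\item \textup{(dc)} and \textup{(nd)} hold.
\end{enumerate}
\end{theorem}

The hypotheses of \cite[Theorem~4.3]{BPW26} imply (iii), by Theorem~2.5 and Lemma~3.3 of that paper. Condition (nd) only accounts for the uniqueness of limits. The core of Theorem~\ref{thm:main} is the next result, whose implication (i)$\Rightarrow$(iii) reverses the classical route from the div-curl lemma to H-compactness.

\begin{theorem}\label{thm:compact}
For every closed subspace $\HH_0\subseteq\Lp{2}(\Omega)^k$, the following are equivalent:
\begin{enumerate}
\item $(M(\alpha,\beta),\tH)$ is compact;
\item $M(\alpha,\beta)$ is closed in the Schur topology;
\item \textup{(dc)} holds.
\end{enumerate}
\end{theorem}

For constant coefficient operators, these conditions can be read off the symbol. Let $A(\zeta)=\sum_\nu A_\nu\zeta^\nu$ be a non-zero polynomial on $\C^d$ with coefficients in $\C^{k\times\ell}$. Let $D_0$ and $D$ be the minimal and the maximal $\Lp{2}$-realisation of $A(-\iu\partial)$ on $\Omega$. We call a closed subspace $\HH_0$ \textbf{admissible} if
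\[
\ran(D_0)\subseteq\HH_0\subseteq\cran(D).
\]
This is our notion of a boundary condition; it includes $\cran(C)$ for every $D_0\subseteq C\subseteq D$. Put
\[
A^\#(\zeta)\coloneqq A(\bar\zeta)^*,\quad r\coloneqq\max_{\zeta}\rank A(\zeta),\quad Z\coloneqq\{\zeta\in\C^d:\rank A^\#(\zeta)A(\zeta)<r\}.
\]
The relevant condition is:
\begin{enumerate}
\item[\textbf{(hyp)}] $\{\zeta\in Z:|\Im\zeta|\leq c\}$ is bounded for every $c>0$.
\end{enumerate}

\begin{theorem}\label{thm:symbol}
The following are equivalent:
\begin{enumerate}
\item \textup{(hyp)} holds, and the ranges of the $A_\nu$ span $\C^k$;
\item for every $\Omega$, every admissible subspace has the Free Lunch property;
\item for some bounded $\Omega$, the space $\cran(D_0)$ has the Free Lunch property;
\item for every bounded $\Omega$ and every admissible $\HH_0$, the topologies $\tH$ and $\tau(\HH_0,\HH_1)$ agree on $M(\alpha,\beta)$.
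\end{enumerate}
In this case, all admissible subspaces over a given $\Omega$ induce the same topology on $M(\alpha,\beta)$.
\end{theorem}

If $A$ is homogeneous, then $Z$ is a closed cone, so (hyp) says that $A$ has constant rank on $\R^d\setminus\{0\}$. In that case the sufficiency part is close to the results quoted from \cite{GM26}. For general $A$, constant rank is not the right condition; see Example~\ref{ex:hyp}.

Section~\ref{sec:dc} shows that (dc) is sufficient. Section~\ref{sec:converse} proves the converse and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:compact}. Section~\ref{sec:symbol} is devoted to Theorem~\ref{thm:symbol}. Section~\ref{sec:ex} treats complementary problems and examples, and we end with a short conclusion.

\section{The div-curl Property and Nonlocal H-Convergence}\label{sec:dc}

For $a\in\mathcal{M}(\alpha,\beta)$ put $S(a)\coloneqq(P^\perp+Pa)^{-1}$. In block form,
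\begin{equation}\label{eq:S}
S(a)=\begin{pmatrix}a_{00}^{-1}&-a_{00}^{-1}a_{01}\\0&1\end{pmatrix},\qquad
aS(a)=\begin{pmatrix}1&0\\a_{10}a_{00}^{-1}&a_{11}-a_{10}a_{00}^{-1}a_{01}\end{pmatrix}.
\end{equation}
These operators are bounded uniformly in $a$, and Schur convergence is their convergence in the weak operator topology. Since they determine $a$ and $\HH$ is separable, the Schur topology on $\mathcal{M}(\alpha,\beta)$ is metrisable. The two maps defining $\tH$ take the same values at $a$ and $b$ if and only if $aP=bP$.

The following facts are known, cf.\ \cite[Theorems~5.5 and~6.5]{Wa18} and \cite[Section~3]{BSW26}. We include a proof for general $\HH_0$.

\begin{lemma}\label{lem:schur}
\textup{(a)} $\mathcal{M}(\alpha,\beta)$ is compact in the Schur topology.

\textup{(b)} Let $a_n\to b$ in this space. If $e_n\rightharpoonup e$, and if $(P^\perp e_n)_n$ and $(Pa_ne_n)_n$ converge strongly, then $a_ne_n\rightharpoonup be$. Every $e\in\HH$ is the weak limit of such a sequence.
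\end{lemma}

\begin{proof}
(a) Given $(a_n)_n$, pass to a subsequence such that $S(a_n)\to S$ and $a_nS(a_n)\to T$ in the weak operator topology. Then $P^\perp S=P^\perp$ and $PT=P$. For $e_n=S(a_n)f$ we get
\[
\langle e_n,a_ne_n\rangle=\langle e_n,Pf\rangle+\langle P^\perp f,a_ne_n\rangle\to\langle Sf,Tf\rangle .
\]
Hence $\Re\langle Sf,Tf\rangle\geq\max\{\alpha\|Sf\|^2,\beta^{-1}\|Tf\|^2\}$. It follows that $\|Tf\|\leq\beta\|Sf\|$ and $\|f\|\leq(1+\beta)\|Sf\|$. For $f\in\HH_0$ we have $Sf\in\HH_0$ and $\langle Sf,f\rangle=\langle Sf,Tf\rangle$. So $S$ is coercive on $\HH_0$, and $S\HH_0=\HH_0$. As $P^\perp S=P^\perp$, the operator $S$ is bijective. Then $b\coloneqq TS^{-1}\in\mathcal{M}(\alpha,\beta)$ satisfies $S(b)=S$ and $bS(b)=T$.

(b) If $f_n\coloneqq P^\perp e_n+Pa_ne_n\to f$, then $e_n=S(a_n)f_n\rightharpoonup S(b)f$ and $a_ne_n\rightharpoonup bS(b)f$. For the last claim take $e_n=S(a_n)S(b)^{-1}e$.
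\end{proof}

From now on we write $M$ for $M(\alpha,\beta)$ and $\overline M\subseteq\mathcal{M}(\alpha,\beta)$ for its compact closure in the Schur topology. Recall that an operator on $\HH$ commuting with a weak-$*$ dense subset of $\Lp{\infty}(\Omega)$ commutes with all of $\Lp{\infty}(\Omega)$, and so belongs to $\Lp{\infty}(\Omega)^{k\times k}$.

\begin{theorem}\label{thm:suff}
\textup{(a)} Every $b\in\overline M$ commutes with $\TT$. In particular, \textup{(dc)} implies $\overline M=M$.

\textup{(b)} If $\spn\TT\HH_0$ is dense in $\HH$, then $\tH$ and $\tau(\HH_0,\HH_1)$ agree on $\overline M$.

\textup{(c)} $(M,\tH)$ is Hausdorff if and only if \textup{(nd)} holds.
\end{theorem}

\begin{proof}
(a) Let $M\ni a_n\to b$, $\phi\in\TT$ and $e\in\HH$. Take $e_n\rightharpoonup e$ as in Lemma~\ref{lem:schur}(b). Then
\[
P^\perp\phi e_n=\phi P^\perp e_n-[P,\phi]e_n\quad\text{and}\quad Pa_n\phi e_n=\phi Pa_ne_n+[P,\phi]a_ne_n
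\]
converge strongly. Thus $a_n\phi e_n\rightharpoonup b\phi e$. On the other hand, $a_n\phi e_n=\phi a_ne_n\rightharpoonup\phi be$.

(b) By (a), $b\in\overline M$ is determined by $bP$. So $\tH$ is a Hausdorff topology on $\overline M$ which is coarser than a compact one, and the two coincide.

(c) Under (nd), $a\in M$ is determined by $aP$. If (nd) fails, let $p\neq0$ be the orthogonal projection onto the orthogonal complement of the span in (nd). It commutes with $\Lp{\infty}(\Omega)$, and $pP=0$. Hence $\alpha$ and $\alpha+(\beta-\alpha)p$ are distinct elements of $M$ which $\tH$ does not separate.
\end{proof}

\section{From H-Compactness to the div-curl Property}\label{sec:converse}

The proof of the converse has three stages. First, we show that oscillations created in a set $X$ never reach $\Omega\setminus X$, however often $P$ and multiplication operators are applied. Next, we deduce that $\one_X$ can be approximated by functions whose commutator with $P$ is almost compact. Finally, we make the commutator compact. Since $P$ is arbitrary, it may turn oscillating sequences into concentrating ones and back. An ultrapower (see, e.g., \cite{He80}) allows us to treat both kinds at once.

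Fix a free ultrafilter $\UU$ on $\N$. Let $\KK$ be the Hilbert space of classes $[f_n]$ of bounded sequences in $\HH$, with inner product $\lim_\UU\langle f_n,g_n\rangle$. We identify $\HH$ with the constant sequences. The orthogonal projection $E$ of $\KK$ onto $\HH$ takes the weak limit along $\UU$. Bounded sequences of operators act termwise on $\KK$. In particular, $P$ acts on $\KK$ and commutes with $E$, so that
\[
\Gamma\coloneqq P(1-E)
\]
is an orthogonal projection.

Let $\BB$ be the $*$-algebra of bounded sequences $m=(m_n)_n$ in $\Lp{\infty}(\Omega)^{k\times k}$. A \textbf{band} is a closed $\BB$-invariant subspace of $\KK$. Its orthogonal complement is again a band, and its orthogonal projection commutes with $\BB$.

\begin{lemma}\label{lem:band}
Let $z$ be the orthogonal projection onto a band, and let $F_1,\dots,F_p\in\KK$. There are measurable sets $X_n\subseteq\Omega$ such that $(\one_{X_n})_n\in\BB$ agrees with $z$ on the band generated by $F_1,\dots,F_p$.
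\end{lemma}

\begin{proof}
Let $F=[f_n]\in\ran z$ and $G=[g_n]\in\ker z$. Put $m_n\coloneqq g_nf_n^*/(|f_n||g_n|)$, and $m_n\coloneqq0$ where the denominator vanishes. Then $\lim_\UU\int|f_n||g_n|=\langle G,mF\rangle=0$.

Now write $zF_i=[f_{i,n}]$ and $(1-z)F_i=[g_{i,n}]$. The functions $v_n\coloneqq\sum_i|f_{i,n}|$ and $w_n\coloneqq\sum_i|g_{i,n}|$ satisfy $\lim_\UU\int v_nw_n=0$. For $X_n\coloneqq\{v_n>w_n\}$ we have
\[
\int_{X_n}w_n^2+\int_{\Omega\setminus X_n}v_n^2\leq\int_\Omega v_nw_n .
\]
So $(\one_{X_n})_n$ and $z$ agree on each $F_i$. Both commute with $\BB$, and the claim follows.
\end{proof}

The next formula is a version of the small-contrast expansion from the theory of composites, cf.\ \cite{Mi02,Ta09}.

\begin{lemma}\label{lem:exp}
Let $\gamma>0$ and $c\in\BB$ with $\sup_n\|c_n\|<1$ and $a_n\coloneqq\gamma(1+c_n)\in M$ for all $n$. The Schur limit $b\coloneqq\lim_\UU a_n\in\overline M$ is given by
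\[
bu=\gamma u+\gamma Ec(1+\Gamma c)^{-1}u\qquad(u\in\HH).
\]
\end{lemma}

\begin{proof}
Put $f\coloneqq S(b)^{-1}u$ and $F\coloneqq[S(a_n)f]$. Then $EF=u$ and $\gamma E(1+c)F=bu$. The vectors $P^\perp F=P^\perp f$ and $\gamma P(1+c)F=Pf$ lie in $\HH$. Hence $F-u=\Gamma F=-\Gamma cF$, that is, $F=(1+\Gamma c)^{-1}u$.
\end{proof}

H-compactness enters only through the following pointwise coercivity.

\begin{lemma}\label{lem:u}
Let $(M,\tH)$ be compact. There is $u\in\HH$ with $u\neq0$ a.e.\ such that
\begin{equation}\label{eq:coerc}
\Re\langle\one_Yu,bu\rangle\geq\alpha\|\one_Yu\|^2
\end{equation}
for all $b\in\overline M$ and all measurable $Y\subseteq\Omega$.
\end{lemma}

\begin{proof}
Let $(q_j)_j$ be an orthonormal basis of $\HH_0$ and $\Omega_0\coloneqq\bigcup_j\{q_j\neq0\}$. For a.e.\ $x\in\Omega_0$, the power series $\sum_jt^jq_j(x)$ converges for $|t|<1/2$ and has at most countably many zeros there. By Fubini's theorem there is $t\in(0,1/2)$ such that $u'\coloneqq\sum_jt^jq_j\in\HH_0$ is non-zero a.e.\ on $\Omega_0$. Choose $u''\in\HH$ with $\{u''\neq0\}=\Omega\setminus\Omega_0$, and put $u\coloneqq u'+u''$.

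Let $b\in\overline M$. The image of $M$ under the pair of maps defining $\tH$ is compact, hence closed. So there is $a\in M$ with $aP=bP$. Indicators of subsets of $\Omega\setminus\Omega_0$ commute with $P$, and thus with $b$ by Theorem~\ref{thm:suff}(a). Therefore
\[
\langle\one_Yu,bu\rangle=\langle\one_Yu',a\one_Yu'\rangle+\langle\one_Yu'',b\one_Yu''\rangle,
\]
which gives \eqref{eq:coerc}.
\end{proof}

\begin{theorem}\label{thm:invband}
Let $(M,\tH)$ be compact and $X\subseteq\Omega$ measurable. There is a band whose orthogonal projection $z$ commutes with $\Gamma$ and satisfies $zf=\one_Xf$ for all $f\in\HH$.
\end{theorem}

\begin{proof}
Take $u$ from Lemma~\ref{lem:u} and put $Y\coloneqq\Omega\setminus X$. Let $\mathcal{W}$ be the band generated by $\one_Yu$, and consider the $*$-ideal
\[
\mathcal{J}\coloneqq\Bigl\{m\in\BB:\lim_\UU\int_Y|m_n|^2|u|^2=0\Bigr\}.
\]

\emph{Step 1.} We claim that
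\begin{equation}\label{eq:vanish}
(\Gamma m)^Nu\perp\mathcal{W}\qquad(m\in\mathcal{J},\ N\geq1).
\end{equation}
First let $m\in\mathcal{J}$ be pointwise positive semidefinite, $h\in\BB$ pointwise Hermitian, and $|\vartheta|\leq\pi/2$. Put $c\coloneqq t\ee^{\iu\vartheta}m+\iu sh$ with $t\geq0$ and $s\in\R$. Since $\Re c_n\geq0$ and $\alpha<\beta$, we have $\alpha(1+c_n)\in M$ for all $n$ if $t$ and $|s|$ are small. Lemma~\ref{lem:exp}, \eqref{eq:coerc} and $m^*\one_Yu=0$ yield
\[
0\leq\Re\langle\one_Yu,c(1+\Gamma c)^{-1}u\rangle=-s\Im\langle\one_Yu,h(1+\Gamma c)^{-1}u\rangle .
\]
Dividing by $s$ and letting $s\to0$ from both sides, we obtain
\[
\Im\langle\one_Yu,h(1+t\ee^{\iu\vartheta}\Gamma m)^{-1}u\rangle=0
\]
for small $t\geq0$. Expanding in $t$ shows that $\ee^{\iu N\vartheta}\langle\one_Yu,h(\Gamma m)^Nu\rangle$ is real for all $|\vartheta|\leq\pi/2$. For $N\geq1$, the inner product therefore vanishes. By linearity it vanishes for all $h\in\BB$, which is \eqref{eq:vanish} for positive $m$.

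A general $m\in\mathcal{J}$ has the form $\sum_{j=1}^4t_jm^{(j)}$ with positive $m^{(j)}\in\mathcal{J}$ and $t_j\in\C$. The projection of $(\Gamma m)^Nu$ onto $\mathcal{W}$ is a polynomial in $(t_1,\dots,t_4)$ which vanishes on $[0,\infty)^4$, hence on $\C^4$.

\emph{Step 2.} Let $\VV_{-1}\coloneqq\{0\}$, let $\VV_0$ be the band generated by $\one_Xu$, and for $j\geq1$ let $\VV_j$ be the band generated by $\VV_{j-1}\cup\Gamma\VV_{j-1}$. Let $z_j$ be the orthogonal projection onto the band $\VV_j\cap\VV_{j-1}^\perp$. For $j\geq1$ we have $z_j\Gamma\VV_{j-2}=\{0\}$. By induction, $\ran z_j$ is thus the closed span of the vectors $W_j$ defined by
\[
W_0\coloneqq m^{(0)}\one_Xu,\qquad W_j\coloneqq m^{(j)}z_j\Gamma W_{j-1},
\]
as $m^{(0)},\dots,m^{(j)}$ run through $\BB$.

We show by induction that $\VV_N\perp\mathcal{W}$ for all $N$. This is clear for $N=0$. Assume $\VV_{N-1}\perp\mathcal{W}$. Given $m^{(0)},\dots,m^{(N-1)}\in\BB$, consider the operator $m\coloneqq\sum_{j<N}m^{(j)}z_j$. It leaves each $\VV_j$ invariant, and $mu=W_0$. Using $\Gamma\VV_{j-2}\subseteq\VV_{j-1}$, we obtain successively
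\[
m(\Gamma m)^ju\in W_j+\VV_{j-1}\qquad(0\leq j<N).
\]
In particular,
\begin{equation}\label{eq:lead}
(\Gamma m)^Nu\in\Gamma W_{N-1}+\VV_{N-1}.
\end{equation}
By Lemma~\ref{lem:band}, each $z_j$ with $j<N$ agrees with a sequence of indicators $\chi^{(j)}\in\BB$ on the vectors $\one_Yu$ and $(\Gamma m)^iu$, $0\leq i<N$. Since $z_j\one_Yu=0$, we have $\chi^{(j)}\in\mathcal{J}$. So $m'\coloneqq\sum_{j<N}m^{(j)}\chi^{(j)}$ lies in $\mathcal{J}$, and $(\Gamma m')^Nu=(\Gamma m)^Nu$. Now \eqref{eq:vanish} and \eqref{eq:lead} give $\Gamma W_{N-1}\perp\mathcal{W}$. Hence $\Gamma\ran z_{N-1}\perp\mathcal{W}$, and so $\Gamma\VV_{N-1}\perp\mathcal{W}$. As $\mathcal{W}^\perp$ is a band, $\VV_N\perp\mathcal{W}$ follows.

The closure $\VV$ of $\bigcup_N\VV_N$ is a $\Gamma$-invariant band orthogonal to $\mathcal{W}$. Since $u\neq0$ a.e., we have $\one_X\HH\subseteq\VV$ and $\one_Y\HH\subseteq\mathcal{W}$. So the orthogonal projection onto $\VV$ has the required properties.
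\end{proof}

We now pass from sequences of cut-off functions to a single one. Fix $w\in\Lp{2}(\Omega)$ with $w>0$ and $\|w\|=1$, and put
\[
U\coloneqq\{\phi\in\Lp{\infty}(\Omega):0\leq\phi\leq1\},\qquad\rho(\phi,\psi)\coloneqq\|(\phi-\psi)w\|_{\Lp{2}}.
\]
The metric $\rho$ on $U$ is complete, and $\rho$-convergence implies strong operator convergence and weak-$*$ convergence. Let $(\pi_n)_n$ be finite-rank orthogonal projections on $\HH$ increasing strongly to $1$, and let $Q_n\coloneqq1-\pi_n$. We write $\|\cdot\|_{\mathrm{e}}$ for the distance to the compact operators.

\begin{lemma}\label{lem:approx}
Let $(M,\tH)$ be compact, $X\subseteq\Omega$ measurable and $\eta>0$. There is $\psi\in U$ with $\rho(\psi,\one_X)\leq\eta$ and $\|[P,\psi]\|_{\mathrm{e}}\leq\eta$.
\end{lemma}

\begin{proof}
Suppose not, and let $U_\eta\coloneqq\{\psi\in U:\rho(\psi,\one_X)\leq\eta\}$. This set is convex and weak-$*$ compact. For each $n$, the restrictions of $[P,\psi]$, $\psi\in U_\eta$, to $\ran Q_n$ therefore form a convex subset of $\Lb(\ran Q_n,\HH)$ which is compact in the weak operator topology. It misses the closed ball of radius $\eta$ about $0$. By the Hahn--Banach theorem, the two sets are strictly separated by a functional $T\mapsto\Re\sum_i\langle g_{n,i},Tf_{n,i}\rangle$ with finitely many $f_{n,i}\in\ran Q_n$ and $g_{n,i}\in\HH$. By the singular value decomposition and scaling, we may assume that both families are orthogonal, that $\|f_{n,i}\|=\|g_{n,i}\|$, and that $\sum_i\|f_{n,i}\|^2=1$. The supremum of the functional over the ball is then $\eta$. The Cauchy--Schwarz inequality gives
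\begin{equation}\label{eq:sep}
\sum_i\|[P,\psi]f_{n,i}\|^2\geq\eta^2\qquad(\psi\in U_\eta,\ n\in\N).
\end{equation}

Define $s_n>0$ by $s_n^2\coloneqq w^2+\sum_i(|f_{n,i}|^2+|Pf_{n,i}|^2)$, so that $\int s_n^2\leq3$. Let $v\in\C^k$ be a unit vector and $\mathcal{S}$ the band generated by $[s_nv]$. It contains every $[y_n]$ with $|y_n|\leq Ls_n$ for some constant $L$. Since
\[
\int_{\{|y_n|>Ls_n\}}|y_n|^2\leq L^{-2}\int_\Omega|y_n|^4s_n^{-2},
\]
it also contains every $[y_n]\in\KK$ with $\sup_n\int|y_n|^4s_n^{-2}<\infty$.

Take $z$ from Theorem~\ref{thm:invband}. By Lemma~\ref{lem:band}, some $\chi=(\one_{X_n})_n$ agrees with $z$ on $\mathcal{S}$. As $wv\in\mathcal{S}$, we have $\lim_\UU\rho(\one_{X_n},\one_X)=0$. So the set $I$ of all $n$ with $\one_{X_n}\in U_\eta$ belongs to $\UU$.

For $n\in I$ let $f_n\coloneqq\sum_i\sigma_if_{n,i}$ with independent uniform random signs $\sigma_i$. Then $\|f_n\|=1$. Put
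\[
G_n\coloneqq\|[P,\one_{X_n}]f_n\|^2\leq4,\qquad J_n\coloneqq\int_\Omega(|f_n|^4+|Pf_n|^4)s_n^{-2}.
\]
By \eqref{eq:sep}, $\mathbb{E}G_n\geq\eta^2$. The elementary inequality $\mathbb{E}|\sum_i\sigma_ix_i|^4\leq3(\sum_i|x_i|^2)^2$ for $x_i\in\C^k$ gives $\mathbb{E}J_n\leq9$. We can therefore fix signs with $G_n-\eta^2J_n/18\geq\eta^2/2$. For these,
\[
G_n\geq\eta^2/2\quad\text{and}\quad J_n\leq72/\eta^2.
\]
Put $f_n\coloneqq0$ for $n\notin I$, and $F\coloneqq[f_n]$. The first bound shows $(P\chi-\chi P)F\neq0$, and the second shows $F,PF\in\mathcal{S}$. Moreover, $EF=0$ because $f_n\in\ran Q_n$. Since $z$ leaves $\HH$ invariant, it commutes with $E$, and so $EzF=0$ as well. Hence
\[
(P\chi-\chi P)F=PzF-zPF=\Gamma zF-z\Gamma F=0,
\]
a contradiction.
\end{proof}

The last stage uses a convexity argument of the kind Arveson employed for quasicentral approximate units \cite{Ar77}.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
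(iii)$\Rightarrow$(ii) is Theorem~\ref{thm:suff}(a). (ii)$\Rightarrow$(i) holds because $\overline M$ is compact and $\tH$ is coarser than the Schur topology.

Assume (i), and let $\phi\in U$. Then $\phi$ is a uniform limit of convex combinations of indicators. By Lemma~\ref{lem:approx}, there are thus $\phi_i\in U$ and compact operators $K_i$ with
\[
\rho(\phi_i,\phi)\to0\quad\text{and}\quad\|[P,\phi_i]-K_i\|\to0.
\]
The compact operators $K_i-[P,\phi]\pi_i$ are uniformly bounded and tend to $0$ in the weak operator topology. The dual of the space of compact operators is the trace class, so they tend to $0$ weakly. Given $\eta>0$, Mazur's lemma yields a finite convex combination $\psi=\sum_it_i\phi_i$ with
\[
\rho(\psi,\phi)\leq\eta\quad\text{and}\quad\Bigl\|[P,\psi]-[P,\phi]\sum_it_i\pi_i\Bigr\|\leq\eta .
\]
Since $\pi_iQ_n=Q_n\pi_i$, and this product vanishes for $n\geq i$, we get
\begin{equation}\label{eq:step}
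\begin{aligned}
\|[P,\psi]Q_n\|&\leq\|[P,\phi]Q_n\|+\eta&&\text{for all }n,\\
\|[P,\psi]Q_n\|&\leq\eta&&\text{for large }n.
\end{aligned}
\end{equation}

Now start from $\psi_0\coloneqq\phi$, and obtain $\psi_j$ from $\psi_{j-1}$ by this construction with $2^{-j}\eta$ in place of $\eta$. Then $(\psi_j)_j$ converges in $(U,\rho)$ to some $\psi_\infty$ with $\rho(\psi_\infty,\phi)\leq\eta$. By \eqref{eq:step}, for each $j\geq1$ there is $n_j$ such that $\|[P,\psi_l]Q_{n_j}\|\leq2^{1-j}\eta$ for all $l\geq j$. This bound passes to the strong limit $[P,\psi_\infty]$, which is therefore compact. So $\TT\cap U$ is $\rho$-dense in $U$, and (dc) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(ii) and (iii) are equivalent by Theorems~\ref{thm:compact} and~\ref{thm:suff}(c). If they hold, then $M$ is closed and compact in the Schur topology. The coarser Hausdorff topology $\tH$ must then agree with it on $M$, which gives (i). Conversely, (i) implies that $\overline M=M$ and that sequences have at most one $\tH$-limit in $M$. As $\tH$ is pseudometrisable on $M$, this gives (ii).
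\end{proof}

\section{Constant Coefficient Differential Operators of Arbitrary Order}\label{sec:symbol}

We use the notation of Theorem~\ref{thm:symbol}. The formal adjoint of $A(-\iu\partial)$ is $A^\#(-\iu\partial)$. For $\xi\in\R^d$, let $\Pi(\xi)$ be the orthogonal projection onto $\ran A(\xi)$. We also write $\Pi$ for the corresponding Fourier multiplier on $\Lp{2}(\R^d)^k$, and we extend functions on $\Omega$ by zero. For a set $J$ of $r$ column indices, $A_J$ denotes the corresponding $k\times r$ submatrix of $A$.

\begin{lemma}\label{lem:nd}
An admissible subspace satisfies \textup{(nd)} if and only if the ranges of the $A_\nu$ span $\C^k$.
\end{lemma}

\begin{proof}
The span $V$ of these ranges equals the span of the $\ran A(\xi)$, $\xi\in\R^d$. All elements of $\cran(D)$ take values in $V$. Conversely, on any compact subset of $\Omega$, the function $\ee^{\iu\xi\cdot x}A(\xi)c$ with $c\in\C^\ell$ agrees with an element of $\ran(D_0)$. So the closure of the span in (nd) is $\Lp{2}(\Omega;V)$.
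\end{proof}

To show that (hyp) is sufficient, we need two classical results. They were combined in the same way in \cite{Ho58} to characterise hypoelliptic systems.

\begin{theorem}\label{thm:classical}
\textup{(a) (Lech \cite{Le58})} Let $\mathfrak{a}$ be an ideal in $\C[\zeta_1,\dots,\zeta_d]$ with zero set $V(\mathfrak{a})\subseteq\C^d$. There are $q\in\mathfrak{a}$ and $c>0$ such that $\dist(\xi,q^{-1}(0))\geq c\dist(\xi,V(\mathfrak{a}))$ for all $\xi\in\R^d$.

\textup{(b) (H\"ormander \cite[Section~11.1]{Ho83})} Let $q$ be a polynomial such that $\dist(\xi,q^{-1}(0))\to\infty$ as $|\xi|\to\infty$ in $\R^d$. Then $q(-\iu\partial)$ has a fundamental solution which is smooth outside the origin.
\end{theorem}

Here zero sets are taken in $\C^d$, and the distance to the empty set is $\infty$.

\begin{theorem}\label{thm:helm}
Assume \textup{(hyp)}, and let $\HH_0$ be admissible. For all $\phi\in\Cc(\Omega)$, the operators $(P-\one_\Omega\Pi)\phi$ and $[P,\phi]$ are compact. In particular, \textup{(dc)} holds.
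\end{theorem}

\begin{proof}
Let $\mathfrak{a}$ be the ideal generated by the non-zero $r\times r$ minors $\Delta_{IJ}=\det(A_I^\#A_J)$ of $A^\#A$. Its zero set is $Z$. At a real point where $\Delta_{IJ}\neq0$, both $A_I$ and $A_J$ have the same range as $A$, and so $\Pi=A_J(A_I^\#A_J)^{-1}A_I^\#$. Hence
\[
\Delta_{IJ}\Pi=A_J\adj(A_I^\#A_J)A_I^\#\quad\text{a.e.\ on }\R^d .
\]
By (hyp), $\dist(\xi,Z)\to\infty$ as $|\xi|\to\infty$ in $\R^d$. So the polynomial $q\in\mathfrak{a}$ from Theorem~\ref{thm:classical}(a) satisfies the assumption of part (b), and $q\Pi=AR$ a.e.\ on $\R^d$ for a matrix polynomial $R$.

Let $K\subseteq\Omega$ be compact and $0<2\varepsilon<\dist(K,\R^d\setminus\Omega)$. Cutting off the fundamental solution, we find a distribution $G$ and a smooth function $\omega$, both supported in $\{|x|\leq\varepsilon\}$, with $q(-\iu\partial)G=\delta-\omega$. Let $f$ be a smooth field supported within distance $\varepsilon$ of $K$, and put $f'\coloneqq f-\omega*f=q(-\iu\partial)(G*f)$. Then $G*f\in\Cc^\infty(\Omega)^k$ and
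\[
\Pi f'=A(-\iu\partial)R(-\iu\partial)(G*f)\in\ran(D_0).
\]
The field $f'-\Pi f'\in\Cc^\infty(\Omega)^k$ is annihilated by $A^\#(-\iu\partial)$, so it is orthogonal to $\ran(D)$. Therefore
\begin{equation}\label{eq:helm}
P(f-\omega*f)=\Pi(f-\omega*f),
\end{equation}
and this field is supported within distance $\varepsilon$ of the support of $f$. By mollification, both statements extend to all $f\in\one_K\HH$.

The map $f\mapsto\omega*(\one_Kf)$ is compact. So \eqref{eq:helm} shows that $(P-\one_\Omega\Pi)\one_K$ is compact. Since $\varepsilon$ can be taken arbitrarily small, it also shows that $\one_YP\one_K$ and its adjoint are compact for all measurable $Y\subseteq\Omega$ with $\dist(Y,K)>0$.

We finish with the argument known as Kasparov's lemma \cite[Section~5.4]{HR00}. Let $\phi\in\Cc(\Omega)$ be real and $\eta>0$. Put $X_j\coloneqq\{-\eta/2<\phi-j\eta\leq\eta/2\}$ for $j\in\Z$, and $\phi_\eta\coloneqq\sum_jj\eta\one_{X_j}$. Then
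\[
[P,\phi_\eta]=\eta\sum_{i,j}(j-i)\one_{X_i}P\one_{X_j},
\]
and the sum is finite. If $|i-j|\geq2$, then $X_i$ and $X_j$ have positive distance and one of them is relatively compact in $\Omega$. So these terms are compact. The terms with $j-i=1$ add up to an operator of norm at most $\eta$, as do those with $j-i=-1$. Thus $\|[P,\phi]\|_{\mathrm{e}}\leq3\eta$ for all $\eta>0$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $P,P'$ be orthogonal projections on $\HH$ such that $[P,\phi]$ and $(P-P')\phi$ are compact for all $\phi\in\Cc(\Omega)$. Then their Schur topologies agree on $M$.
\end{lemma}

\begin{proof}
Taking adjoints shows that the hypothesis is symmetric in $P$ and $P'$. Let $a_n\to a$ in $M$ with respect to $P$. By compactness, it suffices to show that $b=a$ if a subsequence converges to $b$ with respect to $P'$. Take $e\in\HH$ and $e_n\rightharpoonup e$ as in Lemma~\ref{lem:schur}(b) for $P$. For $\phi\in\Cc(\Omega)$, the sequences $P^\perp\phi e_n$ and $P\phi a_ne_n$ converge strongly, as in the proof of Theorem~\ref{thm:suff}(a). The same then holds with $P'$ in place of $P$. Hence $b\phi e=\phi ae=a\phi e$, and $b=a$.
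\end{proof}

We turn to the necessity of (hyp). The argument localises $P$ at infinity in frequency space, in the spirit of \cite[Chapter~X]{Ho83}.

\begin{theorem}\label{thm:nec}
Let $\Omega$ be bounded. If $\HH_0=\cran(D_0)$ satisfies \textup{(dc)}, then \textup{(hyp)} holds.
\end{theorem}

\begin{proof}
Suppose that $\zeta_n=\xi_n+\iu\eta_n\in Z$ with $|\xi_n|\to\infty$ and $(\eta_n)_n$ bounded. Along a subsequence, $\ee^{-\iu\xi_n\cdot x}P\ee^{\iu\xi_n\cdot x}$ converges in the weak operator topology to a selfadjoint operator $Q$. For $\phi\in\TT$, the operators $\ee^{-\iu\xi_n\cdot x}[P,\phi]\ee^{\iu\xi_n\cdot x}$ tend strongly to $0$. So $Q$ commutes with $\TT$, and (dc) gives $Q\in\Lp{\infty}(\Omega)^{k\times k}$. Put
\[
W\coloneqq\{v\in\C^k:Q(x)v=0\text{ for a.e.\ }x\in\Omega\}.
\]

We first show that $\dim W\leq k-r$. Let $\mathcal{P}_N$ be the space of polynomials of degree at most $N$, let $s\coloneqq\deg A$, and choose $J$ such that $A_J$ has rank $r$ at some point. The subspaces $A_J(\xi_n+\cdot)\mathcal{P}_N^r$ of $\mathcal{P}_{N+s}^k$ have dimension $r\dim\mathcal{P}_N$. Along a subsequence they converge to a subspace $L$ of the same dimension. Let $p\in L$ be the limit of $p_n\in A_J(\xi_n+\cdot)\mathcal{P}_N^r$, and let $\psi\in\Cc^\infty(\Omega)$. Then $\ee^{\iu\xi_n\cdot x}p_n(-\iu\partial)\psi\in\ran(D_0)$, and hence $Qp(-\iu\partial)\psi=p(-\iu\partial)\psi$. So $p(-\iu\partial)\psi$ takes values in $W^\perp$ for every $\psi$, which means that the coefficients of $p$ lie in $W^\perp$. Thus
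\[
r\dim\mathcal{P}_N\leq\dim W^\perp\cdot\dim\mathcal{P}_{N+s}.
\]
Letting $N\to\infty$ gives $\dim W^\perp\geq r$.

Now pass to a subsequence such that $\eta_n\to\eta$ and such that the subspaces $W_n^\pm\coloneqq\ker A^\#(\xi_n\pm\iu\eta_n)$ converge to subspaces $W^\pm$. These have dimension at least $k-r$. If $W_n^\pm\ni v_n\to v$, then $v_n\ee^{\iu(\xi_n\pm\iu\eta_n)\cdot x}\in\HH_1$. Passing to the limit, we get $Q(v\ee^{\mp\eta\cdot x})=0$, so $v\in W$. It follows that $W^+=W^-=W$ and $\dim W=k-r$.

Consequently, $\ran A(\zeta_n)=(W_n^-)^\perp\to W^\perp$, while $\ker A^\#(\zeta_n)=W_n^+\to W$. For large $n$, the first space has dimension $r$ and meets the second only in $0$. Then $A^\#(\zeta_n)A(\zeta_n)$ has rank $r$, contradicting $\zeta_n\in Z$.
\end{proof}

Without (hyp), even H-convergence to a constant need not imply nonlocal H-convergence to that constant.

\begin{theorem}\label{thm:counter}
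Assume that \textup{(hyp)} fails, and let $\Omega$ be the union of two disjoint translates of $\square\coloneqq(0,2\pi)^d$. Let $\gamma\in(\alpha,\beta)$. There are an admissible $\HH_0$ and a sequence in $M$ which converges to $\gamma$ in $\tH$, and to an operator $b\neq\gamma$ in $\tau(\HH_0,\HH_1)$.
\end{theorem}

\begin{proof}
\emph{Step 1: exponential fields.} Let $\mathcal{N}\coloneqq\cran(D)\cap\ran(D_0)^\perp$, formed on $\square$. Choose $\zeta_n\in Z$ with $|\zeta_n|\to\infty$ and $(\Im\zeta_n)_n$ bounded. Since $Z$ is invariant under complex conjugation, we may assume $\rank A^\#(\zeta_n)\leq\rank A(\zeta_n)$. Let $V_n$ be a limit of $r$-dimensional spaces $\ran A(\zeta)$ as $\zeta\to\zeta_n$. Then $V_n\cap\ker A^\#(\zeta_n)$ contains a unit vector $v_n$. Indeed, if $\rank A(\zeta_n)=r$, then $V_n=\ran A(\zeta_n)$ and this follows from $\zeta_n\in Z$. Otherwise $\dim\ker A^\#(\zeta_n)>k-r$. We obtain
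\[
h_n\coloneqq v_n\ee^{\iu\zeta_n\cdot x}\in\mathcal{N}.
\]
We fix one of these bounded fields and call it $h_\circ$.

Choose $\lambda_n\in\Z^d$ with $(\zeta_n-\lambda_n)_n$ bounded, and put $\epsilon_n(x)\coloneqq\ee^{\iu\lambda_n\cdot x}$. Along a subsequence, $\epsilon_n^{-1}h_n\to h\coloneqq v\ee^{\iu\theta\cdot x}$ in $\Lp{2}(\square)^k$, where $|v|=1$ and $\theta\in\C^d$.

Let $P_{\mathrm{per}}$ be the multiplier with symbol $(\Pi(\kappa))_{\kappa\in\Z^d}$ for Fourier series on $\square$. It is an orthogonal projection with admissible range, so it leaves $\mathcal{N}$ invariant. The operator $\epsilon_n^{-j}P_{\mathrm{per}}\epsilon_n^j$ has symbol $\Pi(\kappa+j\lambda_n)$. By a diagonal argument, we may assume that it converges strongly for every $j\in\Z$. In particular, $g_n\coloneqq P_{\mathrm{per}}h_n$ satisfies $\epsilon_n^{-1}g_n\to g$ for some $g$. If $g=0$, we replace $h_n$ by $h_n-g_n\in\mathcal{N}$, which does not change $h$. So we may assume that either $g\neq0$, or $g_n=0$ for all $n$.

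\emph{Step 2: a sparse subsequence.} Let $R$ be the orthogonal projection onto the closed span of the $h_n$. We claim that, if the subsequence is chosen sparse enough, then for all $f\in\Lp{2}(\square)^k$,
\begin{equation}\label{eq:sparse}
R(\epsilon_n^jf)\to0\quad(j\neq0,1),\qquad R(\epsilon_nf)-\frac{\langle h,f\rangle}{\|h\|^2}\epsilon_nh\to0.
\end{equation}
Let $(f_l)_l$ be dense in $\Lp{2}(\square)^k$. We have $h_n\rightharpoonup0$, $\|h_n\|\to\|h\|>0$, and $\epsilon_n^jf_l\rightharpoonup0$ for $j\neq0$. We can therefore choose the subsequence inductively so that the Gram matrix of $(h_n)_n$ is uniformly diagonally dominant and
\[
|\langle h_i,\epsilon_n^jf_l\rangle|\leq2^{-\max\{i,n\}}\qquad(i\neq n,\ 0<|j|\leq n,\ l\leq n).
\]
Then $(h_n)_n$ is a Riesz sequence, so $\|Ry\|^2$ is comparable to $\sum_i|\langle h_i,y\rangle|^2$. By density, $\sum_{i\neq n}|\langle h_i,\epsilon_n^jf\rangle|^2\to0$ for all $f$ and all $j\neq0$. The remaining term $\langle h_n,\epsilon_n^jf\rangle$ tends to $0$ if $j\neq1$, and also if $j=1$ and $f\perp h$. Together with $\epsilon_nh-h_n\to0$, this proves \eqref{eq:sparse}.

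Let $R'$ be the orthogonal projection onto the closed span of the $g_n$. Either $R'=0$, or we arrange simultaneously that \eqref{eq:sparse} holds for $R',g$ in place of $R,h$.

\emph{Step 3: the subspace.} Identify $\HH$ with $\Lp{2}(\square)^k\times\Lp{2}(\square)^k$. The operator $P_{\mathrm{per}}-R'$ projects onto the elements of $\ran P_{\mathrm{per}}$ which are orthogonal to all $h_n$. Hence
\[
\widetilde P\coloneqq\begin{pmatrix}P_{\mathrm{per}}-R'&0\\0&P_{\mathrm{per}}-R'\end{pmatrix}+\frac12\begin{pmatrix}R&R\\R&R\end{pmatrix}
\]
is an orthogonal projection. Since $h_\circ$ and all $h_n$ lie in $\mathcal{N}$, the space
\[
\HH_0\coloneqq\ran\widetilde P\cap\{(h_\circ,0)\}^\perp
\]
is admissible. As $P-\widetilde P$ has finite rank, $\Gamma=\widetilde P(1-E)$.

For $j\in\Z$, let $\KK_j^+$ and $\KK_j^-$ consist of all classes $[(\epsilon_n^jf,0)]$ and $[(0,\epsilon_n^jf)]$, respectively, with $f\in\Lp{2}(\square)^k$. Then $\Gamma$ vanishes on $\KK_0^\pm$, and $E$ vanishes on $\KK_j^\pm$ for $j\neq0$. By Steps~1 and~2, $\Gamma$ leaves $\KK_j^\pm$ invariant for $j\neq1$, and
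\[
\Gamma[(\epsilon_nf,0)]\in\frac{\langle h,f\rangle}{2\|h\|^2}[(0,\epsilon_nh)]+\KK_1^+ .
\]

\emph{Step 4: the coefficients.} The matrix field $\mu\coloneqq hh_\circ^*/|h|^2$ is bounded, and $\langle h,\mu f\rangle=\langle h_\circ,f\rangle$. Define $m\in\BB$ by $m_n(u_1,u_2)\coloneqq(\epsilon_n\mu u_1,\epsilon_n^{-1}u_2)$. Then $m\KK_j^\pm\subseteq\KK_{j\pm1}^\pm$. Let $\mathcal{L}$ be the span of all $\KK_{j+1}^+$ and $\KK_{-j}^-$ with $j\geq1$. It is invariant under $m$ and $\Gamma$, and $E\mathcal{L}=\{0\}$. For $u=(u_1,u_2)\in\HH$ we find $Emu=0$ and
\[
m\Gamma mu\in\frac{\langle h_\circ,u_1\rangle}{2\|h\|^2}(0,h)+\mathcal{L},\qquad m(\Gamma m)^Nu\in\mathcal{L}\quad(N\geq2).
\]
For small $t>0$ we have $a_n\coloneqq\gamma(1+tm_n)\in M$. By Lemma~\ref{lem:exp}, $b=\lim_\UU a_n$ is given by
\[
bu=\gamma u-\gamma t^2\frac{\langle h_\circ,u_1\rangle}{2\|h\|^2}(0,h).
\]
A subsequence of $(a_n)_n$ converges to $b\neq\gamma$ in the Schur topology. Since $bP=\gamma P$, it converges to $\gamma$ in $\tH$.
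\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symbol}]
(i) implies (ii) by Lemma~\ref{lem:nd}, Theorem~\ref{thm:helm} and Theorem~\ref{thm:main}. Clearly, (ii) implies (iii) and (iv). Each of (iii) and (iv) makes $(M,\tH)$ Hausdorff for some admissible subspace, so the ranges of the $A_\nu$ span $\C^k$ by Theorem~\ref{thm:suff}(c) and Lemma~\ref{lem:nd}. Condition (hyp) follows from (iii) by Theorems~\ref{thm:main} and~\ref{thm:nec}, and from (iv) by Theorem~\ref{thm:counter}. The last assertion follows from Theorem~\ref{thm:helm} and Lemma~\ref{lem:compare}.
\end{proof}

\section{Complementary Problems and Examples}\label{sec:ex}

We now pass from $a_n$ to $a_n^{-1}$. The boundary conditions of the two problems need not be related.

\begin{corollary}\label{cor:dual}
Let $A$ and $B$ be matrix polynomials with $k$ rows which both satisfy Theorem~\ref{thm:symbol}\textup{(i)}, and let $\ran B(\xi)=(\ran A(\xi))^\perp$ for a.e.\ $\xi\in\R^d$. Let $\HH_A$ and $\HH_B$ be admissible for $A$ and $B$, respectively, on an arbitrary open set. For $a_n,a\in M(\alpha,\beta)$, we have $a_n\to a$ in the H-topology of $\HH_A$ if and only if $a_n^{-1}\to a^{-1}$ in the H-topology of $\HH_B$.
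\end{corollary}

\begin{proof}
By Theorem~\ref{thm:symbol}, we may replace both H-topologies by Schur topologies. Since $(P+P^\perp a^{-1})^{-1}=aS(a)$, replacing $(P,a)$ by $(P^\perp,a^{-1})$ interchanges the two operators in \eqref{eq:S}; cf.\ \cite[Lemma~5.4]{Wa25}. So the first convergence is equivalent to $a_n^{-1}\to a^{-1}$ in $\tau(\HH_A^\perp,\HH_A)$. The multipliers $\Pi$ of $A$ and $B$ add up to $1$. By Theorem~\ref{thm:helm} and Lemma~\ref{lem:compare}, this topology therefore agrees with $\tau(\HH_B,\HH_B^\perp)$ on $M(1/\beta,1/\alpha)$.
\end{proof}

\begin{example}\label{ex:hyp}
(a) Corollary~\ref{cor:dual} applies to $\grad$ and $\curl$ in $\R^3$. It also applies to the Hessian and to $\sym\curl$ on trace-free matrix fields. For $\xi\neq0$, the symbols of the latter two have as ranges $\C\xi\xi^\top$ and its orthogonal complement in the symmetric matrices. Thus \cite[Corollary~1.3 and Theorem~5.2]{BPW26} hold as equivalences on every open set, once ranges are replaced by their closures.

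(b) In $\R^2$, let $A=(\zeta_1,\zeta_2^2)^\top$ and $B=(\zeta_2^2,-\zeta_1)^\top$. In both cases $Z=\{\zeta_1=\pm\iu\zeta_2^2\}$. On this set $|\Im\zeta_1|=|(\Re\zeta_2)^2-(\Im\zeta_2)^2|$, so (hyp) holds. Corollary~\ref{cor:dual} thus covers this pair of mixed order, although the principal parts do not have constant rank.

(c) In $\R^2$, the symbol $A=(1,\zeta_1)^\top$ has rank $1$ at every complex point, and the ranges of its coefficients span $\C^2$. However, $Z=\{\zeta_1=\pm\iu\}$, so (hyp) fails. By Theorems~\ref{thm:compact} and~\ref{thm:nec}, H-compactness fails for $D_0$ on every bounded $\Omega$.
\end{example}

For a single subspace, the two topologies may agree although the Free Lunch property fails. So ``every'' cannot be replaced by ``some'' in Theorem~\ref{thm:symbol}(iv).

\begin{example}\label{ex:d1}
Let $\Omega=(0,1)^2$ and $A=\zeta_1$. Then $\ran(D_0)=\{f:\int_0^1f\,\mathrm{d}x_1=0\}$. Condition (dc) fails by Theorem~\ref{thm:nec}, but $P$ commutes with all bounded functions of $x_2$. Let $a_n(x)=a(nx_2)$ with a non-constant periodic function $a\colon\R\to[\alpha,\beta]$. This sequence H-converges to the harmonic mean of $a$, whereas its Schur complements converge to the arithmetic mean. So the two topologies differ.

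Now add the function $x_1$ to the domain of $D_0$. The range becomes $\HH_0=\ran(D_0)\oplus\C1$. The algebra $\TT$ is unchanged, so $M$ is still not closed. But $\spn\TT\HH_0$ is now dense, and the two topologies agree by Theorem~\ref{thm:suff}(b).
\end{example}

Finally, the non-selfadjoint coefficients in the proof of Theorem~\ref{thm:invband} cannot be avoided.

\begin{example}
Let $\HH_0$ be the space of even functions in $\Lp{2}(-1,1)$; it satisfies (nd). Let $\alpha\leq a_n\leq\beta$ be real with even parts $c_n$. Then $a_{n,00}^{-1}$ is multiplication by $1/c_n$. Along a subsequence, $1/c_n\to p$ and $a_n/c_n\to q$ in the weak-$*$ topology. Then $\alpha\leq q/p\leq\beta$, the even part of $q/p$ is $1/p$, and $a_n\to q/p$ in $\tH$. So the selfadjoint elements of $M$ form a compact Hausdorff space for $\tH$.

Nevertheless, for $\gamma\in(\alpha,\beta)$ and small $t>0$, the sequence $\gamma+t\sin(nx)$ H-converges to $\gamma$, while its Schur complements converge to $\gamma-t^2/(2\gamma)$.
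\end{example}

\section{Conclusion}

We have characterised the closed subspaces for which the conclusion of \cite[Theorem~4.3]{BPW26} holds. Whenever local H-convergence defines a compact Hausdorff topology, it coincides with nonlocal H-convergence. Compactness is equivalent to the div-curl property (dc). In particular, it does not depend on $\alpha<\beta$, it is stable under compact perturbations of $P$, and it holds for $\HH_0$ if and only if it holds for $\HH_0^\perp$. For constant coefficient operators, (hyp) is the exact condition on the symbol.

We have not characterised the weaker property that the two topologies merely agree for one fixed subspace. Theorem~\ref{thm:suff}(b) gives a sufficient condition for it, and Example~\ref{ex:d1} shows that it can change under a rank-one perturbation of $P$.

\end{document}
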